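# Fitting a manifold to data with large noise by a deconvolved local mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M$ be a compact $d$-dimensional $C^2$ submanifold of the unit ball of $\mathbb R^n$, with volume at most $V$ and reach at least $\tau$. Uniform random points of $\mathcal M$ are observed after adding Gaussian noise of covariance $\sigma^2I_n$, where $\sigma$ is arbitrary. From the observations we write down a smooth function whose zero set is, with probability at least $1-\eta$, a manifold of reach at least $c\tau/d^2$ within Hausdorff distance $\epsilon$ of $\mathcal M$. The number of arithmetic operations is polynomial in $n$. This gives a short proof of the large-noise theorem of Fefferman, Ivanov, Lassas and Narayanan. It also removes their assumptions that $\mathcal M$ is $R$-exposed and $C^{2,1}$, and improves their reach bound $c\tau/d^6$.

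**Contents.** 1. Introduction. 2. Preliminaries. 3. Principal Component Analysis. 4. Deconvolution. 5. The local mean. 6. Implicit description of the output manifold. 7. Algorithm. 8. Open questions and remarks.

## 1 Introduction

Data with many coordinates often have few degrees of freedom, and manifold learning models this by placing the data near a low-dimensional submanifold. In applications such as cryo-electron microscopy, the noise can be much larger than the geometric features of that submanifold. The question is whether one can still compute a nearby manifold of comparable reach, at a cost polynomial in the ambient dimension.

Fefferman, Ivanov, Lassas and Narayanan [6] showed that one can, under a convexity assumption. We give a direct proof based on a Gaussian-weighted local mean.

### 1.1 A note on constants

The letters $c,C,C_1$ and the notation $O(\cdot)$ refer to positive absolute constants. One small absolute constant $c_0$ is fixed last, and no constant in Sections 2–6 depends on it. The volume of the unit ball of $\mathbb R^d$ is $\omega_d$.

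### 1.2 The model

Let $1\le d<n$. Let $\mathcal M$ be a compact $d$-dimensional $C^2$ submanifold without boundary, contained in the closed unit ball of $\mathbb R^n$, with volume at most $V$ and reach at least $\tau$. The curvature at a point farthest from the origin shows that $\tau\le1$. Let $\mu$ be the uniform probability measure on $\mathcal M$. The data are
$$y_j=x_j+\zeta_j,\qquad j=1,\dots,N,$$
where $x_j\sim\mu$ and $\zeta_j\sim\mathcal N(0,\sigma^2I_n)$ are all independent. The numbers $d,\tau,V,\sigma$ are known.

### 1.3 A survey of related work

Deconvolution kernels go back to Stefanski and Carroll [13], and Fan and Truong [2] used them to estimate local means. Genovese, Perone-Pacifico, Verdinelli and Wasserman [7] estimated a manifold by a superlevel set of a deconvolved density, in fixed ambient dimension. That set is not a $d$-manifold.

For small noise, Yao, Su, Li and Yau [14] and Li and Yao [9] showed that local means approximate the nearest-point projection. Our defining equation is a variant of the ridge equation of Ozertem and Erdogmus [11], studied further in [8, 10].

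The small-noise paper [5] obtains reach $c\tau/d^6$. We borrow three ideas from it: reducing the dimension by Principal Component Analysis (PCA), writing a spectral projection as a contour integral, and bounding the reach of a zero set through Federer's criterion.

### 1.4 The case of large noise

Theorem 1.1 of [6] assumes in addition that $\mathcal M$ has a $\Lambda$-Lipschitz second fundamental form and is $R$-exposed. The latter means that every point of $\mathcal M$ lies on the boundary of a ball of radius $R$ containing $\mathcal M$. For $\epsilon$ below an explicit threshold $\beta^2/2$, it uses
$$\tilde\Omega\Big(\exp\Big(\Big(\frac{\sigma}{\epsilon\tau}\log\frac V{\tau^d}\Big)^2\Big)\log\eta^{-1}\Big)\tag{1.1}$$
samples to produce, with probability $1-\eta$, a function whose zero set has reach at least $c\tau/d^6$ and is within Hausdorff distance $\epsilon$ of $\mathcal M$. For $d<c\sqrt{\log\log n}$ it takes $n^{C_0}$ operations, with $C_0$ independent of $n$ and $d$.

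That proof estimates the support function of the convex hull and runs the ellipsoid method. An analysis of normal cones shows that this yields a net of $\mathcal M$, which is passed to the construction in [5]. The later paper [4] extends the support-function method to denoising individual points, without reconstructing the manifold.

### 1.5 New contributions

We use PCA only to find an orthogonal projection $P$ of controlled rank that shortens chords of $\mathcal M$ by a factor of at most $3$. We then estimate the local mean
$$z\longmapsto\frac{\int x\,e^{-|P(z-x)|^2/2h^2}\,d\mu(x)}{\int e^{-|P(z-x)|^2/2h^2}\,d\mu(x)}$$
by Fourier deconvolution. The weights see only $Px$, which keeps $n$ out of the exponent. The average is of the whole vector $x$, so no accuracy is lost by projecting.

One Gaussian integral shows that the resulting estimate $G$ is close to an affine projection on a *complex* ball about each point of $\mathcal M$. Cauchy's inequalities then supply every derivative bound needed for the reach. No net of $\mathcal M$, tangent discs or partition of unity is constructed, and no result of [4, 5, 6] is used.

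**Theorem 1.1.** *Let $\sigma>0$, $0<\eta<\frac12$ and*
$$0<\epsilon\le\epsilon_0:=\tau^2\,\omega_d(\tau/4)^d/V.$$
*Suppose that*
$$N\ge N_*:=n\,\epsilon^{-Cd}\exp\Big(\frac{C\sigma^2}{\epsilon\tau}\big(\epsilon_0^{-1}+d^3\log\epsilon^{-1}\big)\Big)\log\eta^{-1}.\tag{1.2}$$
*With probability at least $1-\eta$, the algorithm of Section 7 returns the parameters of a $C^\infty$ function $F_{rec}$ on $\mathbb R^n$ whose zero set $\mathcal M_{rec}$ is a compact real-analytic $d$-manifold with*
$$d_H(\mathcal M_{rec},\mathcal M)<\epsilon,\qquad \operatorname{reach}(\mathcal M_{rec})\ge c\tau/d^2.$$
*The algorithm uses at most $n^{C_0}$ arithmetic operations, where $C_0$ depends only on $\sigma,\tau,\epsilon,\eta$.*

Section 7.3 checks that this contains [6, Theorem 1.1], including the sample bound (1.1).

## 2 Preliminaries

### 2.1 Notation

For $p\in\mathcal M$, let $\Pi_p$ and $\Pi_p^\perp$ be the orthogonal projections onto $T_p\mathcal M$ and its orthogonal complement. Primes denote derivatives.

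For $u,v\in\mathbb C^n$, put $u\cdot v=\sum u_iv_i$ and $u^2=u\cdot u$, and let $|u|$ be the Hermitian norm. Real linear maps are extended complex-linearly, which preserves their operator norms.

### 2.2 Federer's reach criterion and other standard facts

Federer [3, Theorem 4.18] proved that a closed submanifold has reach at least $\tau$ if and only if
$$|\Pi_p^\perp(q-p)|\le|q-p|^2/2\tau\quad\text{for all of its points }p,q.\tag{2.1}$$

The largest principal angle $\theta$ between $T_p\mathcal M$ and $T_q\mathcal M$ satisfies $\sin(\theta/2)\le|p-q|/2\tau$, by [1, Corollary 3]. Hence
$$\|\Pi_p-\Pi_q\|=\sin\theta\le|p-q|/\tau.\tag{2.2}$$

We use Bernstein's inequality in the following form ([12]; see also [15, Theorem 3.3.4]). If $X_1,\dots,X_k$ are i.i.d. in a separable Hilbert space and $\mathbb Ee^{\|X_1\|/B}\le2$, then
$$\mathbb P\Big(\Big\|\frac1k\sum_jX_j-\mathbb EX_1\Big\|>a\Big)\le2e^{-cka^2/B^2}\qquad(0<a\le B).\tag{2.3}$$

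Finally, suppose that a vector-valued map $\Phi$ is holomorphic, with $|\Phi|\le\delta$, on the complex ball $|z|\le r$. Cauchy's inequalities on complex lines give
$$|\Phi'(z)v|\le2\delta|v|/r,\qquad|\Phi''(z)(v,v)|\le8\delta|v|^2/r^2\qquad(|z|\le r/2).\tag{2.4}$$

### 2.3 Local graphs

**Lemma 2.1.** *Let $p\in\mathcal M$ and $T=T_p\mathcal M$. There is a $C^2$ map $f:\{s\in T:|s|\le\tau/3\}\to T^\perp$ with*
$$|f(s)|\le|s|^2/\tau,\qquad\|f'(s)\|\le2|s|/\tau,$$
*whose graph $\{p+s+f(s)\}$ lies in $\mathcal M$ and contains every $x\in\mathcal M$ with $|x-p|\le\tau/3$.*

*Proof.* Translate $p$ to $0$ and let $W=\{x\in\mathcal M:|x|<\tau/2\}$. By (2.2), $\Pi_0:W\to T$ is a local diffeomorphism. It is injective, because for distinct $x,q\in W$, (2.1) and (2.2) give
$$|\Pi_0^\perp(q-x)|\le\Big(\frac{|q-x|}{2\tau}+\frac{|x|}\tau\Big)|q-x|<|q-x|.$$

On the closure of $W$, (2.1) gives $|\Pi_0x|\ge\frac34|x|$. So $\Pi_0W$ meets the disc $|s|<3\tau/8$ in a nonempty open and relatively closed set, and therefore covers it.

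Write the inverse map as $x=s+f(s)$. Then $|x|\le\frac43|s|$, and (2.1) gives the bound on $f$. By (2.2), $\|f'(s)\|\le\frac2{\sqrt3}|x|/\tau\le2|s|/\tau$. ∎

Each such graph has $\mu$-measure at least $\omega_d(\tau/3)^d/V$. This number is therefore at most $1$, and so
$$\epsilon\le\epsilon_0\le\tau^2(3/4)^d.\tag{2.5}$$

### 2.4 Choice of parameters

Put
$$h=\frac{\sqrt{c_0\epsilon\tau}}d,\qquad w=\frac{\omega_dh^d}V,\qquad\kappa=\frac{wh^2}\tau,\qquad b=(h^2\tau)^{1/3}.$$
Here $h$ is the bandwidth, $w$ is the scale of the local mass, and $\kappa$ is the permitted statistical error. Beyond distance $b$ the Gaussian weights will be negligible.

Let $t=\tau/h$. By (2.5), $t^2\ge\tau/(c_0\epsilon)\ge(4/3)^d/c_0$. So $t$ is large and $d\le7\log t$. Also $w\le1$ and $\kappa=t^{-d-2}4^d\epsilon_0/\tau$, whence
$$t^{-d-4}\le\kappa\le\epsilon.\tag{2.6}$$
In particular $\log\kappa^{-1}\le C\log^2t$, while $b/h=t^{1/3}$. Taking $c_0$ small therefore ensures that
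$$e^{-b^2/32h^2}\le\kappa,\quad\text{and}\quad\frac{d^2h}\tau,\ \frac hb,\ \frac b\tau,\ \frac{b^2}{h\tau}\ \text{ are below any prescribed absolute constant.}\tag{2.7}$$

The PCA threshold, frequency cutoff and batch size are
$$\lambda=\frac14\Big(\frac\tau{72}\Big)^2\frac{\omega_d(\tau/3)^d}V,\qquad A=\frac{\sqrt{8(\lambda^{-1}+\log\kappa^{-1})}}{h},\qquad N_0=\big\lceil C_1n\kappa^{-2}e^{2\sigma^2A^2}\log\eta^{-1}\big\rceil,$$
with $C_1$ large. Note that $A\ge1$ and $\lambda=c(4/3)^d\epsilon_0\ge c\kappa$.

## 3 Principal Component Analysis

Let
$$\Sigma=\int xx^{\mathsf T}d\mu(x),\qquad\hat\Sigma=\frac1{N_0}\sum_{j\le N_0}y_jy_j^{\mathsf T}-\sigma^2I.$$
Let $S$ be the span of the eigenvectors of $\hat\Sigma$ with eigenvalue greater than $2\lambda$, and let $P$ be the orthogonal projection onto $S$.

**Lemma 3.1.** *With probability at least $1-\eta/2$, we have $\|\hat\Sigma-\Sigma\|\le\lambda/2$.*

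*Proof.* For a unit vector $v$, apply (2.3) to $(v\cdot y_j)^2$, with $B=C(1+\sigma^2)$ and $a=\lambda/4$. The unit sphere has a $\frac14$-net of at most $9^n$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. The failure probability is thus at most $2\cdot9^n\exp(-cN_0\lambda^2/(1+\sigma^2)^2)\le\eta/2$. ∎

The next argument passes from a mean-square bound to a uniform bound and then to an angle bound. It follows the pattern of [5, Proposition 3.1] and [6, Lemma 4.1].

**Lemma 3.2.** *If $\|\hat\Sigma-\Sigma\|\le\lambda$, then $\dim S\le1/\lambda$, and*
$$|Pu|\ge|u|/3\tag{3.1}$$
*whenever $u$ is a tangent vector of $\mathcal M$ or a difference of two points of $\mathcal M$.*

*Proof.* Unit vectors $v\in S$ satisfy $v^{\mathsf T}\Sigma v\ge\lambda$. Hence $\lambda\dim S\le\operatorname{tr}\Sigma\le1$.

Now let $v\perp S$ be a unit vector, so that $\int(v\cdot x)^2d\mu\le3\lambda$. We claim that $|v\cdot x|\le\tau/8$ on $\mathcal M$. Otherwise let $p$ maximize $|v\cdot x|$, so that $v\perp T_p\mathcal M$. On the graph of Lemma 2.1 at $p$ we then have $|v\cdot x|\ge\tau/8-\tau/9=\tau/72$. This gives $\int(v\cdot x)^2d\mu\ge4\lambda$, a contradiction.

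For any $p\in\mathcal M$ and $s\in T_p\mathcal M$ with $|s|=\tau/3$, apply the claim to the two points $p\pm s+f(\pm s)$. It gives
$$|v\cdot s|\le\tau/8+\tau/9=\tfrac{17}{24}|s|.$$
By homogeneity, $|v\cdot s|\le\frac{17}{24}|s|$ for all tangent vectors $s$.

Let $u=q-p$ with $p,q\in\mathcal M$. If $|u|\le\tau/3$, then (2.1) gives $|v\cdot u|\le(\frac{17}{24}+\frac16)|u|=\frac78|u|$. If $|u|>\tau/3$, the claim gives $|v\cdot u|\le\tau/4\le\frac34|u|$. Thus $|u-Pu|\le\frac78|u|$ for all chords and tangent vectors, and (3.1) follows from Pythagoras' theorem. ∎

From now on we condition on the first $N_0$ samples and assume the conclusions of Lemma 3.2.

## 4 Deconvolution

For $z\in\mathbb C^n$, define the weight, local mass and local first moment by
$$K(z,x)=e^{-(P(z-x))^2/2h^2},\qquad\big(\rho(z),m(z)\big)=\int(1,x)\,K(z,x)\,d\mu(x).$$
Let $\gamma$ be the centered Gaussian measure on $S$ with covariance $h^{-2}I_S$. Since $K(z,x)=\int e^{i\xi\cdot(x-z)}d\gamma(\xi)$, we have
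$$(\rho,m)(z)=\int e^{-i\xi\cdot z}\phi(\xi)\,d\gamma(\xi),\qquad\text{where}\quad\phi(\xi)=\int(1,x)\,e^{i\xi\cdot x}d\mu(x).\tag{4.1}$$

Let $\hat\phi$ be the average, over $N_0<j\le2N_0$, of the functions
$$X_j(\xi)=\mathbf 1_{|\xi|\le A}\;e^{\sigma^2|\xi|^2/2}\,e^{i\xi\cdot y_j}\,(1,\;y_j-i\sigma^2\xi).$$
Define $(\hat\rho,\hat m)$ by putting $\hat\phi$ in place of $\phi$ in (4.1). Explicitly,
$$\hat\rho(z)=\frac1{N_0}\sum_jk(z-y_j),\qquad\hat m(z)=\frac1{N_0}\sum_j\big(k(z-y_j)\,y_j+\sigma^2\nabla k(z-y_j)\big),\tag{4.2}$$
where
$$k(u)=\int_{|\xi|\le A}e^{\sigma^2|\xi|^2/2}\cos(\xi\cdot u)\,d\gamma(\xi).$$
These functions are entire, and real on $\mathbb R^n$.

**Lemma 4.1.** *With probability at least $1-\eta/2$, all $z\in\mathbb C^n$ with $|\operatorname{Im}z|\le h$ satisfy*
$$|\hat\rho(z)-\rho(z)|\le7\kappa,\qquad|\hat m(z)-m(z)|\le7\kappa.\tag{4.3}$$

*Proof.* Norms of functions are taken in $L^2(\gamma;\mathbb C^{1+n})$. The Gaussian identities
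$$\mathbb Ee^{i\xi\cdot\zeta_j}=e^{-\sigma^2|\xi|^2/2},\qquad\mathbb E(\zeta_j-i\sigma^2\xi)e^{i\xi\cdot\zeta_j}=0$$
give $\mathbb EX_j=\mathbf 1_{|\xi|\le A}\,\phi$. By Markov's inequality for $e^{h^2|\xi|^2/4}$,
$$\gamma(|\xi|>A)\le2^{(\dim S)/2}e^{-h^2A^2/4}\le\kappa^2.$$
As $|\phi|\le\sqrt2$, it follows that $\|\mathbb EX_j-\phi\|\le\sqrt2\,\kappa$.

Next, $\|X_j\|\le e^{\sigma^2A^2/2}(2+\sigma^2A+|\zeta_j|)$. So (2.3) applies with $B=C\sqrt n\,e^{\sigma^2A^2}$ and $a=\kappa$. By the choice of $N_0$, we get $\|\hat\phi-\phi\|\le(1+\sqrt2)\kappa$ with probability at least $1-\eta/2$.

Finally, the function $\xi\mapsto e^{-i\xi\cdot z}$ has $L^2(\gamma)$ norm $e^{|P\operatorname{Im}z|^2/h^2}\le e$. Apply the Cauchy–Schwarz inequality in (4.1). ∎

We assume (4.3) from now on. The rest of the proof is deterministic.

## 5 The local mean

Define $G=\hat m/\hat\rho$ wherever $\hat\rho\ne0$.

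### 5.1 Approximation by an affine projection

**Lemma 5.1.** *For each $p\in\mathcal M$ there is a real linear projection $Q$ onto $T_p\mathcal M$, with $\|Q\|\le3$, such that every $u\in\mathbb C^n$ with $|u|\le h$ satisfies $\hat\rho(p+u)\neq0$ and*
$$|G(p+u)-p-Qu|\le\delta:=Cd^2h^2/\tau.\tag{5.1}$$
*If $u$ is also real, then $\hat\rho(p+u)\ge w/2$.*

*Proof.* Write $T=T_p\mathcal M$ and $z=p+u$. By (3.1), $P$ is injective on $T$. Define $Q:\mathbb R^n\to T$ by requiring $PQ$ to be the orthogonal projection onto $PT$. Then $Q$ is the identity on $T$, and $\|Q\|\le3$ by (3.1).

**Step 1: the integral over the tangent plane.** For $s\in T$ let $g(s)=K(z,p+s)$. Put
$$J_0=\int_Te^{-|Ps|^2/2h^2}ds\ge(2\pi h^2)^{d/2}\ge\omega_dh^d.$$
Pythagoras' theorem gives $(P(u-s))^2=(P(u-Qu))^2+(P(s-Qu))^2$. Hence
$$J:=\int_Tg\,ds=J_0\,e^{-(P(u-Qu))^2/2h^2},\qquad\int_Ts\,g\,ds=J\,Qu.\tag{5.2}$$
These identities are immediate for real $u$ and extend to complex $u$ by analyticity. Since $P-PQ$ is an orthogonal projection, $|J|\ge e^{-1/2}J_0$.

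Moreover,
$$|g(s)|\le e^{1/2}\,e^{-|P(s-Q\operatorname{Re}u)|^2/2h^2}.$$
The last factor is $J_0$ times a Gaussian density on $T$, with mean of length at most $3h$ and covariance at most $9h^2I$. Therefore
$$\int_T(h+|s|)^l\,|g|\,ds\le C(h\sqrt d)^l\,|J|\qquad(0\le l\le4).\tag{5.3}$$

**Step 2: discarding distant points.** Let $f$ be as in Lemma 2.1. A point $x\in\mathcal M$ outside the graph of $f$ over $|s|\le b$ has $|x-p|>b$. By (3.1) and (2.7), it satisfies $|P(\operatorname{Re}z-x)|\ge b/3-h\ge b/4$, so that $|K(z,x)|\le e^{1/2}\kappa$.

On the graph, $K(z,x)$ times the volume element equals $g(s)e^{E(s)}ds$, where
$$E(s)=\frac{P(u-s)\cdot Pf(s)}{h^2}-\frac{|Pf(s)|^2}{2h^2}+\frac12\log\det\big(I+f'(s)^{\mathsf T}f'(s)\big).$$
Let $a(s)=e^{E(s)}$ for $|s|\le b$, and let $a$ and $af$ vanish elsewhere on $T$. Together with (4.3), this gives
$$\operatorname{vol}(\mathcal M)\,\big(\hat\rho(z),\ \hat m(z)-p\hat\rho(z)\big)=\int_T\big(1,\ s+f(s)\big)\,a(s)g(s)\,ds+O(V\kappa).\tag{5.4}$$
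The error term satisfies $V\kappa=\omega_dh^{d+2}/\tau\le C|J|h^2/\tau$.

**Step 3: comparison.** Put $\Delta(s)=(h+|s|)^3/(h^2\tau)$. For $|s|\le b$, Lemma 2.1 and the inequality $d\le\tau/h$ give
$$|E(s)|\le\frac{(h+|s|)|s|^2}{h^2\tau}+\frac{|s|^4}{2h^2\tau^2}+\frac{2d|s|^2}{\tau^2}\le C\Delta(s).$$
Since $b^3=h^2\tau$, we have $\Delta\le8$ for $|s|\le b$ and $\Delta\ge1$ for $|s|>b$. Consequently, on all of $T$,
$$|a-1|\le C\Delta,\qquad|af|\le C|s|^2/\tau.$$
Insert these bounds into (5.4), and use (5.2) and (5.3). We obtain
$$\operatorname{vol}(\mathcal M)\,\hat\rho(z)=J\big(1+O(d^{3/2}h/\tau)\big),$$
$$\operatorname{vol}(\mathcal M)\big(\hat m(z)-p\hat\rho(z)\big)=J\big(Qu+O(d^2h^2/\tau)\big).$$
By (2.7), $\hat\rho(z)\ne0$. Dividing the second line by the first, and using $|Qu|\le3h$, gives (5.1). For real $u$ we have $J/\operatorname{vol}(\mathcal M)\ge e^{-1/2}w>0.6\,w$, which gives the last assertion. ∎

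### 5.2 Points with appreciable local mass

The next lemma lets us recognize a neighborhood of $\mathcal M$ from the data.

**Lemma 5.2.** *If $z\in\mathbb R^n$ and $\hat\rho(z)\ge w/4$, then $\operatorname{dist}(G(z),\mathcal M)\le h/10$.*

*Proof.* By (4.3), $\rho(z)\ge w/5$, and $G(z)$ is within $C\kappa/w=Ch^2/\tau$ of $m(z)/\rho(z)$. The latter point is the mean of the probability measure $K(z,x)\,d\mu(x)/\rho(z)$.

By (2.7), this measure has mass at most $5\kappa/w=5h^2/\tau<1$ outside the set
$$Y=\{x\in\mathcal M:|P(z-x)|\le b\}.$$
So $Y$ is nonempty, and $G(z)$ is within $Ch^2/\tau$ of its convex hull.

Fix $p\in Y$. By (3.1), $Y$ has diameter at most $6b$. By (2.1), every point of its convex hull is within $18b^2/\tau$ of some $p+s$ with $s\in T_p\mathcal M$ and $|s|\le6b$. By Lemma 2.1, $p+s$ is within $36b^2/\tau$ of $\mathcal M$. Hence $\operatorname{dist}(G(z),\mathcal M)\le Cb^2/\tau$, which is at most $h/10$ by (2.7). ∎

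## 6 Implicit description of the output manifold

For a matrix $X$ with no eigenvalue of modulus $\frac12$, let
$$\Pi_{lo}(X)=\frac1{2\pi i}\oint_{|\theta|=1/2}(\theta I-X)^{-1}d\theta.$$
This is the spectral projection for the eigenvalues of modulus less than $\frac12$, and it is real when $X$ is real. Define
$$F(z)=\Pi_{lo}\big(G'(z)\big)\,\big(z-G(z)\big).\tag{6.1}$$

This section uses only Lemma 5.1 and the bounds $h^2/\tau\le\delta\le ch$, where $c$ is as small as needed by (2.7).

**Proposition 6.1.** *The map $F$ is defined and real-analytic on $U=\{z\in\mathbb R^n:\operatorname{dist}(z,\mathcal M)<h/4\}$. The set $Z=\{z\in U:F(z)=0\}$ is a compact real-analytic $d$-manifold with*
$$d_H(Z,\mathcal M)\le C\delta,\qquad\operatorname{reach}(Z)\ge ch^2/\delta.$$

*Proof.* When working near $p\in\mathcal M$, we move the origin to $p$. We write $T=T_p\mathcal M$, take $Q$ from Lemma 5.1, and put $L=I-Q$. Thus $L$ is a projection with kernel $T$, and $\|L\|\le4$.

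**Step 1: $F$ is nearly linear.** By (5.1) and (2.4), $\|G'-Q\|\le2\delta/h$ on the complex ball $|z|\le h/2$. For $|\theta|=\frac12$, the resolvent
$$(\theta I-Q)^{-1}=\frac Q{\theta-1}+\frac L\theta$$
has norm at most $14$, and $\Pi_{lo}(Q)=L$. By the Neumann series, $\Pi_{lo}(G')$ is holomorphic on this ball and
$$\|\Pi_{lo}(G')-L\|\le C\delta/h\le\tfrac12.\tag{6.2}$$
Since $z-G(z)=Lz+O(\delta)$, we get $|F(z)-Lz|\le C\delta$ there. A second application of (2.4) gives, for $|z|\le h/4$,
$$|F(z)-Lz|\le C\delta,\qquad\|F'(z)-L\|\le\frac{C\delta}h,\qquad|F''(z)(v,v)|\le\frac{C\delta}{h^2}|v|^2.\tag{6.3}$$

**Step 2: $Z$ is a manifold.** On the real ball $|z|<h/4$, put
$$H(z)=Qz+LF(z)=z+L\big(F(z)-Lz\big).$$
By (6.3), $|H(z)-z|\le C\delta$ and $\|H'-I\|\le\frac12$. So $H$ is a local analytic diffeomorphism.

By (6.2), $L$ is injective on the range of the projection $\Pi_{lo}(G'(z))$, and this range contains $F(z)$. Hence
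$$F(z)=0\iff LF(z)=0\iff H(z)\in T.$$
In this ball, $Z$ is therefore the analytic $d$-manifold $H^{-1}(T)$, with $T_zZ=H'(z)^{-1}T$. Every $v\in\mathbb R^n$ satisfies $v-H'(z)^{-1}Qv=H'(z)^{-1}LF'(z)v$, so
$$\operatorname{dist}(v,T_zZ)\le8\,|F'(z)v|.\tag{6.4}$$

**Step 3: Hausdorff distance.** The map $z\mapsto z-H(z)$ is a contraction of the ball $|z|\le C\delta$ into itself. Its fixed point has $H(z)=0$, so it belongs to $Z$. Thus every $p\in\mathcal M$ is within $C\delta$ of $Z$.

Conversely, let $z\in Z$ and take the origin at the nearest point of $\mathcal M$. Then $z\perp T$ and $H(z)\in T$, so $|z|\le|z-H(z)|\le C\delta$. In particular, $Z$ is a closed subset of the compact set $\{\operatorname{dist}(\cdot,\mathcal M)\le C\delta\}\subset U$.

**Step 4: reach.** Let $z$ and $z+v$ lie in $Z$, and take the origin at the point of $\mathcal M$ nearest to $z$. By (6.4) and Federer's criterion, it suffices to prove that
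$$|F'(z)v|\le C\delta|v|^2/h^2.\tag{6.5}$$

If $|v|\le h/8$, the segment from $z$ to $z+v$ lies in the ball where (6.3) holds, and $F$ vanishes at both ends. Taylor's formula gives (6.5).

If $|v|>h/8$, choose $q\in\mathcal M$ within $C\delta$ of $z+v$. Then $|q-v|\le C\delta\le|v|$. By (2.1), $\operatorname{dist}(v,T)\le C\delta+2|v|^2/\tau$. Since $L$ vanishes on $T$, (6.3) gives
$$|F'(z)v|\le4\operatorname{dist}(v,T)+\frac{C\delta|v|}h\le C\Big(\delta+\frac{|v|^2}\tau+\frac{\delta|v|}h\Big).$$
Each term is at most $C\delta|v|^2/h^2$, because $|v|>h/8$ and $1/\tau\le\delta/h^2$. ∎

## 7 Algorithm

### 7.1 Algorithm Fit-manifold

Fix a $C^\infty$ function $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

> **Algorithm Fit-manifold**
>
> *Input:* $d,\tau,V,\sigma,\epsilon,\eta$ and the samples $y_1,\dots,y_{2N_0}$.
>
> 1. Compute the parameters of Section 2.4.
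> 2. Compute $\hat\Sigma$ and $P$ from the first $N_0$ samples.
> 3. Output $P,h,w,A,\sigma$ and the other $N_0$ samples.

Through (4.2) and (6.1), this output determines $\hat\rho$, $G$ and $F$. Set
$$\chi(z)=\psi\Big(\frac{4\hat\rho(z)}w\Big)\,\psi\Big(3-\frac{200\,|z-G(z)|^2}{h^2}\Big),\qquad F_{rec}=\big(\chi F,\ 1-\chi\big).$$
Here $\chi=0$ wherever $\hat\rho\le0$, and $\chi F=0$ wherever $\chi=0$.

Evaluating $F_{rec}$ requires no high-dimensional integration. By rotational symmetry,
$$k(u)=\sum_{l\ge0}(-1)^lk_l\,|Pu|^{2l},\qquad0\le k_l\le e^{\sigma^2A^2/2}A^{2l}/(2l)!$$
for real $u$, and each $k_l$ is a one-dimensional integral in polar coordinates.

### 7.2 Final result

*Proof of Theorem 1.1.* The events of Lemmas 3.1 and 4.1 hold together with probability at least $1-\eta$. Assume that they do.

*The zero set.* On the support of $\chi$ we have $\hat\rho\ge w/4$ and $|z-G(z)|\le h/10$. By Lemma 5.2 this support lies in $U$. Hence $F_{rec}$ is $C^\infty$ on $\mathbb R^n$, and its zero set is $Z\cap\{\chi=1\}$.

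Every $z\in Z$ is within $C\delta$ of $\mathcal M$. So Lemma 5.1 gives $\hat\rho(z)\ge w/2$ and $|z-G(z)|\le C\delta\le h/15$, and thus $\chi(z)=1$. Therefore $\mathcal M_{rec}=Z$. By Proposition 6.1, for small $c_0$,
$$d_H(\mathcal M_{rec},\mathcal M)\le Cd^2h^2/\tau=Cc_0\epsilon<\epsilon,\qquad\operatorname{reach}(\mathcal M_{rec})\ge c\tau/d^2.$$

*The number of samples.* Now fix $c_0$. By (2.5), $\epsilon\le\frac34$ and $d\le4\log\epsilon^{-1}$. So $t\le\epsilon^{-C}$, and (2.6) gives $\kappa^{-1}\le\epsilon^{-Cd}$. Also $d^2/\lambda=Cd^2(3/4)^d/\epsilon_0\le C/\epsilon_0$. Therefore
$$A^2\le\frac C{\epsilon\tau}\big(\epsilon_0^{-1}+d^3\log\epsilon^{-1}\big),$$
and $2N_0\le N_*$. Any further samples are ignored.

*The number of operations.* Forming $\hat\Sigma$ takes $O(n^2N_0)$ operations. It is enough to diagonalize a symmetric matrix within $\lambda/2$ of $\hat\Sigma$, because of the slack between Lemmas 3.1 and 3.2. Jacobi's method does this in a number of operations polynomial in $n$ and $\log\lambda^{-1}$.

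Since $d\le4\log\epsilon^{-1}$ and $\epsilon_0\ge\epsilon$, both $N_0/n$ and $\lambda^{-1}$ are bounded in terms of $\sigma,\tau,\epsilon,\eta$. As $n\ge2$, the total is at most $n^{C_0}$. ∎

### 7.3 Recovering the theorem of Fefferman, Ivanov, Lassas and Narayanan

The number $\beta$ in [6] satisfies $\beta^2=\alpha^{2d+4}\epsilon_0/40$ with $\alpha\in(0,1)$. So the hypothesis $\epsilon<\beta^2/2$ implies $\epsilon<\epsilon_0/80$, and Theorem 1.1 applies. Its conclusions on distance, reach, smoothness and running time contain those of [6].

It remains to compare the sample sizes. We have $\epsilon_0^{-1}\le\epsilon^{-1}$, $d^3\log\epsilon^{-1}\le C/\epsilon$ and $\tau\le1$. Hence, for every $\sigma$,
$$N_*\le n\,\epsilon^{-Cd}\exp\Big(C\Big(\frac\sigma{\epsilon\tau}\Big)^2\Big)\log\eta^{-1}.\tag{7.1}$$

The symbol $\tilde\Omega$ is not formally defined in [6]. In Section 7 of that paper, (1.1) abbreviates the bound of its Proposition 7.1 for a single oracle call:
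$$\Big(\frac{C\sigma^2}{\epsilon^2}\Big)^3e^{3\ell}\exp\Big(16\Big(\frac{\sigma\ell}{\epsilon\tau}\Big)^2\Big)\log\eta^{-1},\qquad\ell=\log\frac V{\omega_d(\sqrt\epsilon\,\tau/4)^d}\ge\frac d2\log\epsilon^{-1}>1.$$
Thus the logarithm in (1.1) stands for $\ell$, and the notation suppresses absolute constants in the exponent and powers of $\epsilon^{-d}$.

It also suppresses a factor $n$, which the PCA step in [6, Section 5] requires. That factor is unavoidable, since locating a translate of a known sphere is at least as hard as estimating a Gaussian mean in $\mathbb R^n$. Hence (7.1) is within (1.1).

## 8 Open questions and remarks

1. Section 13 of [6] asks whether $\mathcal M$ must lie on the boundary of its convex hull, and whether the reach bound can be improved. Theorem 1.1 removes the first condition and replaces $d^6$ by $d^2$. We do not know whether this construction achieves reach $c\tau$.

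2. The restriction $\epsilon\le\epsilon_0$, like the one in [6], bounds $d$ in terms of $\epsilon$. To let $d$ grow with $\sigma,\tau,V,\epsilon,\eta$ fixed, run the algorithm with accuracy $\min(\epsilon,\epsilon_0)$. By (7.1), $\log(N_*/n)\le(d+1)^{C'd}\le C''e^{d^2}$, where $C',C''$ depend only on the fixed parameters. The cost is then still polynomial in $n$ for $d\le\sqrt{\log\log n}$.

3. With the other parameters fixed, the exponent in (1.2) has order $\epsilon^{-1}\log\epsilon^{-1}$, against $\epsilon^{-2}$ in (1.1). In a related model that allows nonuniform densities, [7] shows that an exponent of order $\epsilon^{-1}$ is necessary. Can the logarithm be removed?
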